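\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Mop}{\dot M^{\omega,p}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\err}{\operatorname{err}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

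\title[Sharp thresholds for DiPerna-Lions commutators]{Sharp divergence thresholds for DiPerna-Lions commutators of Osgood-Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franchi and Johansson showed that the DiPerna-Lions commutators of an Osgood-Sobolev vector field can be unbounded along a sequence of scales, leaving open whether they must vanish along another one. We show that they can tend to infinity in the full limit, for any prescribed non-constant bounded datum and for all mollifiers at once. For $\BV$ data we find the necessary and sufficient condition on the modulus for this to happen, as well as the one for unboundedness. The two conditions are different. Both follow from a description of the attainable rates.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq2$ and $T>0$. This paper concerns bounded distributional solutions of
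\begin{equation}\label{TE}\tag{TE}
\left\{
\begin{array}{ll}
\partial_t\rho+b\cdot\nabla\rho=0 & \text{in }(0,T)\times\T^d,\\
\rho(0,\cdot)=\rho_0 & \text{in }\T^d=\R^d/\Z^d,
\end{array}
\right.
\end{equation}
where $b$ is bounded and divergence-free. Such solutions are unique when $b$ has Sobolev regularity \cite{DL89} or bounded variation \cite{Amb04}, and both proofs go through a commutator estimate. Uniqueness is now also known for Osgood-Sobolev fields, which may have less than one derivative \cite{DPF26}. We determine how the commutator behaves in that class.

\subsection{The DiPerna-Lions scheme}
By a \emph{mollifier} we mean any real $\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$. No sign or symmetry is required. With $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$, one has $(\partial_t+b\cdot\nabla)(\rho*\varphi_\eps)=-R^\varphi_\eps(b,\rho)$, where
\begin{equation}\label{eq:comm}
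R^\varphi_\eps(b,\rho)(x)=\int_{\R^d}\rho(y)\,\big(b(y)-b(x)\big)\cdot\nabla\varphi_\eps(x-y)\,dy .
\end{equation}
Given a solution of \eqref{TE}, we put
\[
\cR^\varphi(\eps):=\int_0^T\|R_\eps^\varphi(b_t,\rho_t)\|_{L^1(\T^d)}\,dt .
\]
The scheme of \cite{DL89} applies the chain rule to $\rho*\varphi_\eps$ and lets $\eps\to0$. Its conclusion is that $\rho$ is renormalised, meaning that every $C^1$ function of $\rho$ solves the equation too. For this it suffices that $\cR^\varphi(\eps)\to0$ for \emph{one} mollifier along \emph{one} sequence of scales. An example that defeats the scheme must therefore work for every mollifier and at every small scale.

\subsection{The Osgood regime}
Throughout, $1<p<\infty$ and $\omega\colon[0,\infty)\to[0,\infty)$ is an Osgood modulus of continuity: it is continuous, increasing, concave and unbounded, with $\omega(0)=0$ and $\int_0^1ds/\omega(s)=\infty$. For $r\geq0$ we write
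\[
G(r):=\int_{2^{-r}}^1\frac{ds}{\omega(s)},\qquad L(r):=2^r\omega(2^{-r}).
\]
We call $b$ \emph{admissible} if it is bounded, divergence-free and belongs to $L^1([0,T];\Mop)$, where $\Mop$ is the Haj\l{}asz space of Definition~\ref{def:M}. We call it \emph{uniformly admissible} if it also belongs to $L^\infty([0,T];\Mop)$. De Philippis and Franchi \cite{DPF26} proved that \eqref{TE} is well posed for admissible fields, provided that for some $C,\beta_0>0$
\begin{equation}\label{eq:ND}
\omega(\lambda s)\leq C\lambda^{\beta_0}\omega(s)\qquad\text{for all }s,\lambda\in(0,1].
\end{equation}
Proposition~\ref{prop:unique} below removes this proviso. Thus, for every Osgood modulus, an admissible field and a bounded datum determine exactly one bounded solution, and this solution is renormalised and lies in $C([0,T];L^2)$.

Franchi and Johansson \cite[Theorem 1.1]{FJ26} showed that the commutator can nevertheless be large. Assuming $L(r)/G(r)^{p-1}\to\infty$, they construct, for a fixed mollifier, a uniformly admissible field on $\T^2$ and a $\{0,1\}$-valued $\BV$ datum with $\limsup_{\eps\to0}\cR^\varphi(\eps)=\infty$. They point out that this leaves room for a sequence of scales along which the commutator vanishes. They also sketch a proof that $\cR^\varphi(\eps)\to0$ when $p\geq2$ and $L(r)/G(r)^{p-1}\to0$.

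\subsection{The exact range of applicability of the scheme}
Our main result decides when such a sequence must exist.

\begin{thm}\label{thm:main}
Let $d\geq2$, $1<p<\infty$, and let $\omega$ be an Osgood modulus of continuity.
\begin{enumerate}
\item[a)] Suppose that
\begin{equation}\label{eq:full}
\int_1^\infty\frac{G(r)^{p-3/2}}{L(r)^{3/2}}\,dr<\infty .
\end{equation}
Then for every non-constant $\rho_0\in L^\infty(\T^d)$ there is a uniformly admissible $b$ such that
\[
\lim_{\eps\downarrow0}\cR^\varphi(\eps)=\infty\qquad\text{for every mollifier }\varphi .
\]
If \eqref{eq:full} fails, then $\liminf_{\eps\downarrow0}\cR^\varphi(\eps)=0$ for every admissible $b$, every datum in $\BV\cap L^\infty$ and every mollifier.
\item[b)] Suppose that
\begin{equation}\label{eq:sub}
\limsup_{r\to\infty}\frac{L(r)}{G(r)^{p-1}}=\infty .
\end{equation}
Then for every non-constant $\rho_0\in L^\infty(\T^d)$ there is a uniformly admissible $b$ such that
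\[
\limsup_{\eps\downarrow0}\cR^\varphi(\eps)=\infty\qquad\text{for every mollifier }\varphi .
\]
If \eqref{eq:sub} fails, then $\lim_{\eps\downarrow0}\cR^\varphi(\eps)=0$ for every admissible $b$, every datum in $\BV\cap L^\infty$ and every mollifier.
\end{enumerate}
\end{thm}

The datum may be as regular as $\sin(2\pi x_1)$. If we take the indicator of a disk instead, the solution is $\{0,1\}$-valued, and part b) contains \cite[Theorem 1.1]{FJ26}.

Consider the moduli given on $[0,1]$ by $\omega_\alpha(s)=s(\log(5/s))^\alpha$, with $0\leq\alpha\leq1$. For large $r$ we have $L(r)\sim r^\alpha$, while $G(r)\sim r^{1-\alpha}$ if $\alpha<1$ and $G(r)\sim\log r$ if $\alpha=1$. For bounded $\BV$ data, Theorem~\ref{thm:main} gives three regimes.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l}
$0\leq\alpha\leq1-\frac1p$ & $\cR^\varphi(\eps)$ always tends to $0$\\ \hline
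$1-\frac1p<\alpha\leq1-\frac1{2p}$ & $\cR^\varphi(\eps)$ can be unbounded, but always has lower limit $0$\\ \hline
$1-\frac1{2p}<\alpha\leq1$ & $\cR^\varphi(\eps)$ can tend to $\infty$ for all $\varphi$ at once
\end{tabular}
\end{center}
In the middle regime the scheme can thus be run along a subsequence, even for the examples of \cite{FJ26}. In the last regime, which contains the log-Lipschitz modulus for every $p$, no choice of mollifier or subsequence helps.

\subsection{Sharp rates}
Both thresholds come from a single functional. For a sequence $a=(a_k)_{k\geq1}$ of nonnegative numbers, let
\[
\cN(a):=\int_0^\infty\lambda^{p-2}\Bigg(\sum_{k:\,G(k)\geq\lambda}\frac{a_k^2}{L(k)^2}\Bigg)^{1/2}d\lambda .
\]
This functional is subadditive, and in particular
\begin{equation}\label{eq:Nl1}
\cN(a)\leq\frac1{p-1}\sum_{k\geq1}\frac{G(k)^{p-1}}{L(k)}\,a_k .
\end{equation}

\begin{thm}\label{thm:lower}
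Let $\cN(a)<\infty$ and let $\rho_0\in L^\infty(\T^d)$ be non-constant. There is a uniformly admissible $b$ such that, for every mollifier $\varphi$ and every $A>0$,
\[
\inf_{2^{-k-1}<\eps\leq2^{-k}}\cR^\varphi(\eps)\geq A\,a_k\qquad\text{for all sufficiently large }k .
\]
\end{thm}

\begin{thm}\label{thm:upper}
Let $b$ be admissible, $\rho_0\in\BV\cap L^\infty(\T^d)$, and let $\varphi$ be a mollifier. Then
\begin{equation}\label{eq:littleo}
\cR^\varphi(2^{-r})=o\big(L(r)\,G(r)^{1-p}\big)\qquad\text{as }r\to\infty .
\end{equation}
Suppose moreover that $0\leq a_k\leq\sup_{2^{-k-1}<\eps\leq2^{-k}}\cR^\varphi(\eps)$ for all large $k$. If \eqref{eq:ND} holds, or if $a_{k+1}\leq\sqrt2\,a_k$ for all large $k$, then $\cN(a)<\infty$.
\end{thm}

Under \eqref{eq:ND}, the condition $\cN(a)<\infty$ therefore characterises the lower bounds that commutators can satisfy for bounded $\BV$ data. For $\omega_\alpha$, the inequality $\cR^\varphi(\eps)\geq|\log\eps|^\gamma$ can hold for all small $\eps$ exactly when $\gamma<\frac12-p(1-\alpha)$. This includes the Sobolev case $\alpha=0$.

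Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. As in \cite{FJ26}, we work in disjoint small squares, where we first mix the scalar with an accelerated pinching flow and then switch on a field with a large commutator. In \cite{FJ26} each square serves one scale. Here one square serves all the scales $2^{-k}$ with $8^n\leq G(k)<8^{n+1}$. To achieve this we distort the mixing, so that the lacunary Fourier coefficients of the scalar form any prescribed vector in a small ball of $\ell^2$. A superposition of fast travelling waves then detects all of these coefficients while hardly moving the scalar. In Section~\ref{sec:upper} we prove Theorem~\ref{thm:upper} by a square function estimate, and we deduce Theorem~\ref{thm:main}.

\subsection{Connections to previous literature}
\begin{itemize}
\item \textbf{Commutators across scales.} For Sobolev fields, Huysmans and Said \cite{HS24} proved estimates for the commutator integrated over the mollification scale. Littlewood-Paley methods were applied to \eqref{TE} by Meyer and Seis \cite{MS24} and, in the Osgood setting, in \cite{DPF26}. Our proof of uniqueness uses the mechanism of \cite{DPF26}, namely averaging the energy flux over scales. What removes \eqref{eq:ND} is a decomposition adapted to $\omega$. Our results concern convolution with a fixed kernel, and not solution-dependent regularisations such as the one of \cite{Huy26}.
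\item \textbf{Mixing and loss of regularity.} The pinching flow is due to Alberti, Crippa and Mazzucato \cite{ACM19a}. Rescaled mixers were glued together in \cite{ACM19b,BN21}. The acceleration according to $\omega$, and the use of squares of area about $G^{-p}$, are taken from \cite{FJ26}. Loss of Sobolev regularity for every non-constant datum was proved in \cite{CEIM22}. The flow estimate in Appendix~\ref{sec:app} follows \cite{CDL08,LL15} and \cite[Appendix A]{FJ26}.
\item \textbf{Lacunary series.} Proposition~\ref{prop:coeff} is modelled on Banach's theorem \cite{Ban30} that any $\ell^2$ sequence occurs as the lacunary Fourier coefficients of a bounded function. Lemma~\ref{lem:freq} is a version of the discretisation of concave functions going back to Oskolkov \cite{Osk77}.
\end{itemize}

\section{Preliminaries}
Functions on the torus are identified with their periodic extensions, and $M$ is the centred Hardy-Littlewood maximal operator. We use $\widehat f(\xi)=\int f(x)\e^{-2\pi\ii\xi\cdot x}dx$, and in the plane $v^\perp=(-v_2,v_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Constants implicit in $\lesssim$ may depend on $d,p,\omega$. Further dependence is shown by a subscript or stated.

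\subsection{Osgood-Sobolev spaces}
By concavity, $\omega(s)/s$ is nonincreasing. Hence $L$ is nondecreasing, and $L(r+1)\leq2L(r)$. Since $G'=(\log2)/L$, the function $G$ is Lipschitz, and
\begin{equation}\label{eq:G}
G(k)-G(k-1)\sim\frac1{L(k)},\qquad\sum_{j=1}^J\frac1{L(j)}\leq2G(J),\qquad G(r)\,\omega(2^{-r})\leq1 .
\end{equation}

\begin{defn}\label{def:M}
A measurable $g\colon\T^d\to[0,\infty]$ is an \emph{$\omega$-gradient} of $f$ if
\[
|f(x)-f(y)|\leq\big(g(x)+g(y)\big)\,\omega(\mathsf d(x,y))\qquad\text{for all }x\neq y,
\]
where $\mathsf d$ is the distance on $\T^d$. The infimum of $\|g\|_{L^p}$ over such $g$ is denoted by $\|f\|_{\Mop}$, and $\Mop$ is the space where it is finite.
\end{defn}

Let $f^\#(x)=\sup_{r>0}\omega(r)^{-1}\fint_{B_r(x)}|f(y)-f(x)|\,dy$. A dimensional multiple of $f^\#$ is an $\omega$-gradient of $f$, and $f^\#\leq2Mg$ a.e.\ for any $\omega$-gradient $g$. So an admissible field has jointly measurable $\omega$-gradients $g_t$ with $\int_0^T\|g_t\|_{L^p}dt<\infty$.

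\begin{lem}\label{lem:M}
For $f\in W^{1,p}(\T^d)$ and $r>0$,
\begin{equation}\label{eq:interp}
\|f\|_{\Mop}\lesssim\frac{\|f\|_{L^p}+r\|\nabla f\|_{L^p}}{\omega(r)} .
\end{equation}
If the functions $f_n$ vanish outside pairwise disjoint sets, then
\begin{equation}\label{eq:glue}
\Big\|\sum_nf_n\Big\|_{\Mop}^p\leq2^p\sum_n\|f_n\|_{\Mop}^p .
\end{equation}
\end{lem}
\begin{proof}
The first estimate is in the proof of \cite[Lemma 2.2]{FJ26}. The function $(|f|+CrM|\nabla f|)/\omega(r)$ is an $\omega$-gradient, by the pointwise inequality of \cite{Haj96} at distances below $r$ and by the triangle inequality at the other distances. For the second, at most two indices contribute to $\sum_n(f_n(x)-f_n(y))$. Hence, if $g_n$ is an $\omega$-gradient of $f_n$, then $2\sup_ng_n$ is one of $\sum_nf_n$.
\end{proof}

\subsection{Sobolev fields and rearrangements}\label{sub:sob}
A \emph{Sobolev field} is a bounded divergence-free field in $L^\infty_tW^{1,p}_x$. For such fields we use the following facts from \cite{DL89}. Each bounded datum has a unique bounded solution. It is continuous in time with values in $L^2$, and its $L^2$ and $L^\infty$ norms are constant. If uniformly bounded Sobolev fields converge in $L^1_{t,x}$ to a Sobolev field, then the solutions with a fixed datum converge in $L^2$ at every time.

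If the field vanishes outside a square $S$, the solution does not change outside $S$, so its $L^2(S)$ norm is constant too. We say that a field \emph{transports} $u$ to $\tilde u$ if these are the initial and final values of a solution, and we identify sets with their indicators.

\begin{lem}[{\cite[Section 5]{ACM19a}, as stated in \cite[Lemma 2.4]{FJ26}}]\label{lem:ACM}
There is a Sobolev field $U$ on $[0,1]\times\R^2$, vanishing outside $(-\frac12,\frac12)^2$, which transports $B_{1/4}(0)$ to $\bigcup_{\sigma\in\{-1,1\}^2}B_{1/8}(\sigma/4)$.
\end{lem}

\begin{lem}[\cite{BG03}]\label{lem:BG}
For $d\geq2$, every Lebesgue measure preserving map of $[0,1]^d$ is an $L^2$ limit of time-one maps of smooth, time-dependent, divergence-free fields with compact support in $(0,1)^d$.
\end{lem}

\section{Divergence of commutators}\label{sec:lower}
Dyadic squares are open and contained in $(0,1)^2\subset\T^2$. If $S$ has centre $x_S$ and side $\ell$, we write $\lambda S$ for the concentric square of side $\lambda\ell$, and we set
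\[
D(S):=B_{\ell/8}(x_S),\qquad\nu:=\frac{|D(S)|}{|S|}=\frac\pi{64},\qquad\err(u,S):=\Big(\fint_S|u-\mathbf 1_{D(S)}|^2\Big)^{1/2}.
\]
Fix a real $\chi\in C_c^\infty((-\frac16,\frac16)^2)$ with $\int\chi=1$, and let $\chi_S(x)=\chi((x-x_S)/\ell)$. The local lacunary coefficients of $u$ are
\[
c_j(u,S):=\fint_Su(x)\,\chi_S(x)\sin(2\pi2^jx_1)\,dx .
\]
For a function $\rho$ on $\T^d=\T^2\times\T^{d-2}$, we denote by $\bar\rho$ its integral in the last $d-2$ variables, and likewise for functions on $\R^d$. A planar field $v$ is identified with the field $(v(x_1,x_2),0)$ on $\T^d$, which does not increase its $\Mop$ seminorm. If $\rho$ solves \eqref{TE} with such a field, then $\bar\rho$ solves the planar equation. Moreover, $\bar\varphi$ is a planar mollifier, and integrating \eqref{eq:comm} gives
\begin{equation}\label{eq:marginal}
\overline{R_\eps^\varphi(v,\rho)}=R_\eps^{\bar\varphi}(v,\bar\rho).
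\end{equation}

\subsection{Building blocks: shaping the scalar}

\begin{lem}\label{lem:step}
Let $S$ be a dyadic square of side $\ell$ with children $S_\sigma$, $\sigma\in\{-1,1\}^2$. Let $\Phi(x)=(\Phi_1(x_1),x_2)$ with $\frac12\leq\Phi_1'\leq2$. There is a Sobolev field $v$ on $[0,1]\times\R^2$, vanishing outside $\Phi(S)$, with
\[
\|v\|_{L^\infty}\lesssim\ell,\qquad\|\nabla v_t\|_{L^p}\lesssim\ell^{2/p},
\]
which transports $B_{\ell/8}(\Phi(x_S))$ to $\bigcup_\sigma B_{\ell/16}(\Phi(x_{S_\sigma}))$. It depends only on the points $\Phi(x_S)$ and $\Phi(x_{S_\sigma})$, and it does so continuously in $L^1_{t,x}$.
\end{lem}
\begin{proof}
Let $c=\Phi(x_S)$. The four rectangles $\Phi(S_\sigma)$ share the corner $c$ and have sides in $[\ell/4,\ell]$. For $t\leq\frac12$ take $v=\ell\,U(2t,2(x-c)/\ell)$. This field vanishes outside $c+(-\ell/4,\ell/4)^2\subset\Phi(S)$ and produces the disks $B_{\ell/16}(c+\ell\sigma/8)$.

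For $t\in[\frac12,1]$, let $z_\sigma(t)$ move at constant speed from $c+\ell\sigma/8$ to $\Phi(x_{S_\sigma})$. Both endpoints lie in $\Phi(S_\sigma)$ at distance at least $\ell/8$ from its boundary, and by convexity so does the whole segment. Fix $\zeta\in C_c^\infty(B_{1/8})$ equal to $1$ on $B_{1/10}$, and take
\[
v=\sum_\sigma\nabla^\perp\Big[\zeta\Big(\frac{x-z_\sigma}\ell\Big)\,\dot z_\sigma^\perp\cdot(z_\sigma-x)\Big].
\]
This equals $\dot z_\sigma$ on $B_{\ell/10}(z_\sigma)$, so it translates each disk to its destination. The bounds and the continuity follow from the formulas, since $|\dot z_\sigma|\lesssim\ell$.
\end{proof}

We first use this step to extract approximate disks of every small size from an arbitrary datum.

\begin{lem}\label{lem:prep}
Let $\delta\in(0,1)$, and suppose that $0$ and $1$ belong to the essential range of $\rho_0\in L^\infty(\T^d)$. There are an integer $m_*\geq1$, pairwise disjoint dyadic squares $S_m$ of side $2^{-m}$ for $m>m_*$, and a Sobolev field on $[0,2]\times\T^d$ whose solution satisfies $\err(\bar\rho_2,S_m)\leq\delta$ for all $m>m_*$.
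\end{lem}
\begin{proof}
The sets $Z_i=\{|\rho_0-i|<\delta/4\}$, $i=0,1$, are disjoint and have positive measure. Pick a dyadic square $Q=Q_{m_*}$ of side $2^{-m_*}$ with $|Q|<\min_i|Z_i|$. Measurable sets of equal Lebesgue measure are isomorphic as measure spaces. So there is a measure preserving map $Y$ of the cube which sends $D(Q)\times[0,1]^{d-2}$ into $Z_1$ and $(Q\setminus D(Q))\times[0,1]^{d-2}$ into $Z_0$, up to null sets.

Let $Y_n\to Y$ be given by Lemma~\ref{lem:BG}. All these maps preserve measure, so approximating $\rho_0$ by continuous functions shows that $\rho_0\circ Y_n\to\rho_0\circ Y$ in $L^2$. Running the flow of $Y_n$ backwards transports $\rho_0$ to $\rho_1=\rho_0\circ Y_n$. For large $n$, this is a smooth field on $[0,1]$ with $\err(\bar\rho_1,Q_{m_*})\leq\delta/2$.

We continue inductively. Suppose that the current state has error at most $\delta/2$ in a dyadic square $Q_m$ of side $2^{-m}$. Apply Lemma~\ref{lem:step} in $Q_m$ with $\Phi=\mathrm{id}$, rescaled to last a time $\tau_m=(2^{1/p}-1)2^{-m/p}$. The $L^2(Q_m)$ distance between $\bar\rho$ and the transported disk is conserved. Afterwards, the squared errors in the four children therefore have mean at most $\delta^2/4$. So every child has error at most $\delta$, and some child has error at most $\delta/2$. Call the latter $Q_{m+1}$, and call one of the other three $S_{m+1}$. Later steps do not affect $S_{m+1}$.

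We have $\sum_m\tau_m\leq1$, and we let the field vanish for the remaining time. During step $m$, its size is $\lesssim2^{-m}/\tau_m\lesssim1$, and the $L^p$ norm of its gradient is $\lesssim2^{-2m/p}/\tau_m\lesssim1$. Hence it is a Sobolev field.
\end{proof}

The next lemma is a distorted version of \cite[Lemma 2.5]{FJ26}. The disks all have the same size, but their spacing encodes a prescribed density.

\begin{lem}\label{lem:mix}
Let $S$ be a dyadic square of side $2^{-m}$ and let $1\leq m<J$. Let $f=f(x_1)$ be continuous, with $\frac12\leq f\leq\frac32$ and $\fint_Sf=1$. There is a Sobolev field $v^f$ on $[0,1]\times\T^2$, vanishing outside $S$, with
\begin{equation}\label{eq:mixbounds}
\|v^f\|_{L^\infty}\lesssim1,\qquad\|v^f_t\|_{\Mop}\lesssim G(J)\,|S|^{1/p},
\end{equation}
which transports $D(S)$ to a set $E^f\subset S$ satisfying
\begin{equation}\label{eq:weak}
\Big|\fint_S(\mathbf 1_{E^f}-\nu f)\,\zeta\Big|\leq2^{-J}\|\nabla\zeta\|_{L^\infty}\qquad\text{for all Lipschitz }\zeta .
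\end{equation}
The map $f\mapsto v^f$ is continuous from the uniform norm to $L^1_{t,x}$.
\end{lem}
\begin{proof}
Let $y_0$ be the left endpoint of the horizontal side of $S$, and let $\Phi_1$ be the inverse of $y\mapsto y_0+\int_{y_0}^yf$. Then $\frac23\leq\Phi_1'\leq2$. The map $\Phi(x)=(\Phi_1(x_1),x_2)$ is a bijection of $S$, depends continuously on $f$, and satisfies $\int_{\Phi(S')}f=|S'|$ for every square $S'\subset S$.

For $j=m,\dots,J-1$ in turn, apply Lemma~\ref{lem:step} simultaneously to all dyadic $S'\subset S$ of side $2^{-j}$, during a time
\[
\tau_j=2^{-j-1}+\frac1{4G(J)L(j)} .
\]
By \eqref{eq:G} we have $\sum_j\tau_j\leq1$, and we set $v^f=0$ afterwards. The rectangles $\Phi(S')$ are disjoint, so during step $j$
\[
\|v_t^f\|_{L^\infty}\lesssim\frac{2^{-j}}{\tau_j}\leq2,\qquad\|v_t^f\|_{L^p}+2^{-j}\|\nabla v_t^f\|_{L^p}\lesssim\frac{2^{-j}|S|^{1/p}}{\tau_j}.
\]
Now \eqref{eq:interp} with $r=2^{-j}$ bounds $\|v^f_t\|_{\Mop}$ by a multiple of $|S|^{1/p}/(\tau_jL(j))$, which gives \eqref{eq:mixbounds}.

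The final set $E^f$ is the union of the disks $B_{2^{-J-3}}(\Phi(x_{S'}))\subset\Phi(S')$ over the squares $S'\subset S$ of side $2^{-J}$. Both $\mathbf 1_{E^f}$ and $\nu f$ have integral $\nu|S'|$ on $\Phi(S')$, whose diameter is at most $3\cdot2^{-J}$. Since $3\nu<1$, this proves \eqref{eq:weak}. The continuity follows from Lemma~\ref{lem:step}.
\end{proof}

Our scalar is only close to a disk, and the error may be far larger than the individual coefficients that we want to create. A fixed point argument compensates for it exactly.

\begin{prop}\label{prop:coeff}
There are universal constants $\delta\in(0,1)$ and $N_0\in\mathbb N$ with the following property. Let $S$ be a dyadic square of side $2^{-m}$, $m\geq1$, and let $u\in L^\infty(\T^2)$ satisfy $\err(u,S)\leq\delta$. Let $m+N_0\leq j_0\leq j_1$ be integers, and let $\vartheta=(\vartheta_j)_{j_0\leq j\leq j_1}$ be a real vector with Euclidean norm $|\vartheta|\leq\delta$. Then some Sobolev field on $[0,1]\times\T^2$, vanishing outside $S$ and satisfying \eqref{eq:mixbounds} with $J=j_1+N_0$, transports $u$ to a function $\tilde u$ with
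\[
c_j(\tilde u,S)=\vartheta_j\qquad\text{for }j_0\leq j\leq j_1 .
\]
\end{prop}
\begin{proof}
In this proof $C$ is universal, norms are taken with respect to normalised Lebesgue measure on $S$, and $c(h)=(c_j(h,S))_{j_0\leq j\leq j_1}$. Bessel's inequality gives $|c(h)|\leq C\|h\|_2$.

For a real vector $\theta$ with $|\theta|\leq1$, put
\[
Z_\theta(x_1)=\sum_{j=j_0}^{j_1}\theta_j\sin(2\pi2^jx_1),\qquad f_\theta=1+\tfrac12\sin Z_\theta .
\]
The function $Z_\theta$ is odd about the centre of $S$, so $\fint_Sf_\theta=1$. The equation $2^i+2^j=2^{i'}+2^{j'}$ forces $\{i,j\}=\{i',j'\}$, and hence
\[
\|Z_\theta\|_4^4\leq\Big\|\sum_j\theta_j\e^{2\pi\ii2^jx_1}\Big\|_4^4\leq2|\theta|^4 .
\]
Let the field $v^{f_\theta}$ of Lemma~\ref{lem:mix} transport $u$ to $u_\theta$, and write $E=E^{f_\theta}$. By Subsection~\ref{sub:sob}, the map $\theta\mapsto u_\theta$ is continuous into $L^2$, and $\|u_\theta-\mathbf 1_E\|_2\leq\delta$. Decompose
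\[
u_\theta=(u_\theta-\mathbf 1_E)+(\mathbf 1_E-\nu f_\theta)+\tfrac\nu2(\sin Z_\theta-Z_\theta)+\nu+\tfrac\nu2Z_\theta .
\]
The first term contributes at most $C\delta$ to $|c(u_\theta)|$. By \eqref{eq:weak}, the $j$-th coefficient of the second is at most $C2^{j-J}$, so this term contributes at most $C2^{-N_0}$. The third contributes at most $C|\theta|^2$, because $|\sin z-z|\leq z^2$. For the last two, integration by parts gives $|\fint_S\chi_S\e^{2\pi\ii nx_1}|\leq C2^m/|n|$ for $n\neq0$. Therefore
\[
|c_j(1,S)|\leq C2^{m-j},\qquad\big|c_j(Z_\theta,S)-\tfrac12\theta_j\big|\leq C\sum_{i=j_0}^{j_1}|\theta_i|\,2^{m-\max\{i,j\}}\leq C2^{m-(j_0+j)/2}.
\]
Summing squares, we find a universal $C_1\geq1$ such that
\[
\big|c(u_\theta)-\tfrac\nu4\theta\big|\leq C_1\big(\delta+2^{-N_0}+|\theta|^2\big).
\]
Let $r=\nu/(8C_1)$, and choose $\delta$ and $N_0$ so that $\delta+C_1(\delta+2^{-N_0})\leq\nu r/8$. Then the continuous map
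\[
\theta\longmapsto\theta+\tfrac4\nu\big(\vartheta-c(u_\theta)\big)
\]
sends the ball $\{|\theta|\leq r\}$ into itself. By Brouwer's theorem it has a fixed point, at which $c(u_\theta)=\vartheta$.
\end{proof}

\subsection{Building blocks: detecting the coefficients}
We need a field with modulus $\omega$ that saturates this modulus on a whole range of scales. Its frequencies are selected as follows.

\begin{lem}\label{lem:freq}
For integers $1\leq k_0\leq k_1$ there is a set $\cJ\subset\{k_0,\dots,k_1\}$ such that
\begin{align}
\sum_{j\in\cJ}\omega(2^{-j})\min\{1,2^js\}&\leq5\,\omega(s)&&\text{for all }s>0,\label{eq:freq1}\\
\max_{j\in\cJ}\,\omega(2^{-j})\min\{1,2^{j-k}\}&\geq\tfrac14\,\omega(2^{-k})&&\text{for all integers }k\in[k_0,k_1].\label{eq:freq2}
\end{align}
\end{lem}
\begin{proof}
Start with $k_0\in\cJ$. The successor of an element $j<k_1$ is the least integer $j'\in(j,k_1]$ with
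\begin{equation}\label{eq:succ}
\omega(2^{-j'})\leq\tfrac12\omega(2^{-j})\qquad\text{and}\qquad L(j')\geq2L(j),
\end{equation}
or $j'=k_1$ if there is none. In \eqref{eq:freq1}, every term is at most $\omega(s)$. Leave out $j=k_1$. The remaining terms with $2^{-j}\leq s$ equal $\omega(2^{-j})$, and the others equal $sL(j)$. By \eqref{eq:succ}, each of these two groups has sum at most $2\omega(s)$. This proves \eqref{eq:freq1}.

Inequality \eqref{eq:freq2} is clear for $k=k_1$. Let $j\leq k<j'$, with $j,j'$ consecutive in $\cJ$. One of the conditions in \eqref{eq:succ} fails for $j'-1$. If $L(j'-1)<2L(j)$, then $\omega(2^{-k})=2^{-k}L(k)\leq2\cdot2^{j-k}\omega(2^{-j})$. Otherwise $\omega(2^{-j'})\geq\frac12\omega(2^{-j'+1})>\frac14\omega(2^{-j})\geq\frac14\omega(2^{-k})$.
\end{proof}

Let $e_1=(1,0)$ and $\mathcal E=\{(1,1),(1,-1)\}$. The next lemma is the reason why one field works for all mollifiers.

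\begin{lem}\label{lem:symbol}
For each planar mollifier $\varphi$ there are $N_\varphi\in\mathbb N$ and $c>0$ with the following property. For all $s\in[\frac12,1]$ and $\sigma>0$, there are $i,q\in\{0,\dots,N_\varphi\}$ and $e\in\mathcal E$ such that
\[
\big|\widehat\varphi(2^{-i}se_1+2^q\sigma e)-\widehat\varphi(2^{-i}se_1)\big|\geq c\min\{1,\sigma\}.
\]
\end{lem}
\begin{proof}
The left-hand side divided by $\min\{1,\sigma\}$ extends to a continuous function $F_{i,q,e}$ on the compact set $[\frac12,1]\times[0,\infty]$. It suffices to show that at each point $(s,\sigma)$ one of these functions is nonzero.

If $0<\sigma\leq\infty$, take $i$ so large that $|\widehat\varphi(2^{-i}se_1)|>\frac12$, and then take $q$ large. This works because $\widehat\varphi$ vanishes at infinity. If $\sigma=0$, then $F_{i,q,e}=2^q|e\cdot\nabla\widehat\varphi(2^{-i}se_1)|$. If all these numbers vanished, we would have $\partial_1\widehat\varphi(2^{-i}se_1)=0$ for all $i\geq0$. The entire function $z\mapsto\widehat\varphi(ze_1)$ would then be constant. But it equals $1$ at the origin and tends to $0$ along the real axis.
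\end{proof}

\begin{prop}\label{prop:test}
Let $S$ be a dyadic square of side $2^{-m}$, let $m+4\leq k_0\leq k_1$, and let $u\in L^\infty(\T^2)$. There is a smooth divergence-free field $w$ on $[0,1]\times\T^2$, vanishing outside $S$, with
\begin{equation}\label{eq:testbounds}
\|w\|_{L^\infty}\lesssim1,\qquad\|w_t\|_{\Mop}\lesssim G(k_0)\,|S|^{1/p},
\end{equation}
whose solution $u_t$ with datum $u$ has the following property. For every planar mollifier $\varphi$, every integer $k\in[k_0,k_1]$ and every $\eps\in(2^{-k-1},2^{-k}]$,
\begin{equation}\label{eq:test}
\begin{split}
&\int_0^1\|R_\eps^\varphi(w_t,u_t)\|_{L^1(\frac13S)}\,dt\\
&\qquad\geq c_\varphi\,G(k_0)\,|S|\,L(k)\Big(\min_{0\leq i\leq N_\varphi}|c_{k-i}(u,S)|-C_\varphi2^{m-k}\|u\|_{L^\infty}\Big),
\end{split}
\end{equation}
where $c_\varphi,C_\varphi>0$ do not depend on $S,k_0,k_1,k,\eps$ or $u$.
\end{prop}
\begin{proof}
\emph{Step 1: travelling waves.} Take $\cJ$ from Lemma~\ref{lem:freq}, and choose distinct odd positive integers $n_{j,e}$ for $(j,e)\in\cJ\times\mathcal E$. Let $\zeta_S\in C_c^\infty(S)$ be a rescaled copy of a fixed cutoff, equal to $1$ on $\frac12S$. Let $H$ be the smooth, $1$-periodic, mean-zero function with $H'(z)=\sum_{q\geq0}2^{-2^q}\cos(2\pi2^qz)$. Define
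\[
W(\tau,x)=\sum_{j\in\cJ}\sum_{e\in\mathcal E}2^{-j}\omega(2^{-j})\,\nabla^\perp\big[\zeta_S(x)\,H(2^je\cdot x+n_{j,e}\tau)\big].
\]
This field is divergence-free. As a function of $\tau$, it is $1$-periodic and has mean zero. The term with index $j$ has size $\lesssim\omega(2^{-j})$ and Lipschitz constant $\lesssim2^j\omega(2^{-j})$. So \eqref{eq:freq1} yields
\begin{equation}\label{eq:W}
|W(\tau,x)-W(\tau,y)|\lesssim\omega(\mathsf d(x,y)),\qquad\|W\|_{L^\infty}\lesssim\omega(2^{-k_0}).
\end{equation}
In particular, a multiple of $\mathbf 1_S$ is an $\omega$-gradient of $W_\tau$. We take $w(t,x)=G(k_0)W(\Lambda t,x)$, with an integer $\Lambda\geq1$ to be chosen. Then \eqref{eq:testbounds} follows from \eqref{eq:W} and \eqref{eq:G}, for any $\Lambda$.

\emph{Step 2: the commutator with the frozen scalar.} Given $\varphi$, $k$ and $\eps$, let $j\in\cJ$ attain the maximum in \eqref{eq:freq2}. Let $i,q,e$ be given by Lemma~\ref{lem:symbol} for $s=2^k\eps$ and $\sigma=2^j\eps$. Put
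\[
\xi=2^{k-i}e_1,\qquad\eta=2^{q+j}e,\qquad B=2^k\min\{1,2^{j-k}\},
\]
so that $\omega(2^{-j})B\geq L(k)/4$. The time frequencies $2^{q'}n_{j',e'}$ are pairwise distinct. Hence, for $x\in\frac12S$,
\[
\int_0^1W(\tau,x)\,\e^{-2\pi\ii2^qn_{j,e}\tau}\,d\tau=2^{-2^q-1}\omega(2^{-j})\,e^\perp\e^{2\pi\ii\eta\cdot x}.
\]
By \eqref{eq:comm}, the commutator of the field $e^\perp\e^{2\pi\ii\eta\cdot x}$ with $u$ equals $\e^{2\pi\ii\eta\cdot x}(\kappa*u)(x)$, where
\[
\kappa(z)=(\e^{-2\pi\ii\eta\cdot z}-1)\,e^\perp\cdot\nabla\varphi_\eps(z).
\]
The commutator is linear in the field, and $\frac13S+B_\eps(0)\subset\frac12S$. It follows that
\begin{equation}\label{eq:isolate}
\int_0^1\|R^\varphi_\eps(W_\tau,u)\|_{L^1(\frac13S)}\,d\tau\gtrsim_\varphi\omega(2^{-j})\,\|\kappa*u\|_{L^1(\frac13S)} .
\end{equation}
We have $\|\kappa\|_{L^1}\lesssim_\varphi B$. Since $e^\perp\cdot\eta=0$, Lemma~\ref{lem:symbol} gives
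\[
|\widehat\kappa(\xi)|=2\pi|e^\perp\cdot\xi|\,\big|\widehat\varphi(\eps\xi+\eps\eta)-\widehat\varphi(\eps\xi)\big|\gtrsim_\varphi B .
\]
Now test $\kappa*u$ against $\chi_S\e^{-2\pi\ii\xi\cdot x}$, which is bounded and supported in $\frac13S$. For $|z|\leq\eps$ we have $\|\chi_S(\cdot+z)-\chi_S\|_{L^1}\lesssim2^{m-k}|S|$, so
\[
\Big|\int(\kappa*u)\chi_S\e^{-2\pi\ii\xi\cdot x}dx-\widehat\kappa(\xi)\int u\chi_S\e^{-2\pi\ii\xi\cdot x}dx\Big|\lesssim_\varphi B\,2^{m-k}|S|\,\|u\|_{L^\infty}.
\]
The imaginary part of the second integral is $-|S|c_{k-i}(u,S)$. Combining this with \eqref{eq:isolate}, we obtain
\begin{equation}\label{eq:frozen}
\int_0^1\|R^\varphi_\eps(W_\tau,u)\|_{L^1(\frac13S)}\,d\tau\geq c_\varphi|S|\,L(k)\big(|c_{k-i}(u,S)|-C_\varphi2^{m-k}\|u\|_{L^\infty}\big).
\end{equation}

\emph{Step 3: freezing the scalar.} Let $X_t$ be the flow of $w$, and let $V(\tau,x)=\int_0^\tau W(\tau',x)\,d\tau'$, which is smooth and periodic in $\tau$. Then
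\[
\frac d{dt}\Big[X_t-\frac{G(k_0)}\Lambda V(\Lambda t,X_t)\Big]=-\frac{G(k_0)}\Lambda\nabla V(\Lambda t,X_t)\,w(t,X_t).
\]
So $X_t\to\mathrm{id}$ uniformly on $[0,1]\times\T^2$ as $\Lambda\to\infty$. Since $X_t$ preserves measure, we can fix $\Lambda$, independently of $\varphi$, such that $\sup_t\|u_t-u\|_{L^1}\leq2^{-k_1}|S|\|u\|_{L^\infty}$. By \eqref{eq:comm} and \eqref{eq:W},
\[
\|R_\eps^\varphi(W_{\Lambda t},u_t-u)\|_{L^1}\lesssim_\varphi L(k)\,2^{-k_1}|S|\,\|u\|_{L^\infty}.
\]
The left-hand side of \eqref{eq:frozen} is unchanged when $W_\tau$ is replaced by $W_{\Lambda\tau}$. This gives \eqref{eq:test} after enlarging $C_\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
Rescaling time does not change $\cR^\varphi$, so we take $T=4$. The commutator is linear in $\rho$ and vanishes on constants. We may thus assume that $0$ and $1$ lie in the essential range of $\rho_0$. By \eqref{eq:Nl1}, we may add $2^{-k}$ to $a_k$ and assume that $a_k>0$.

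\emph{Parameters.} Since $G$ is increasing, Lipschitz and unbounded, for large $n$ the set
\[
I_n=\{k\in\mathbb N:8^n\leq G(k)<8^{n+1}\}=\{k_n,\dots,k_n'\}
\]
is nonempty, and $k_n\gtrsim8^n$. Let $A_n=(\sum_{k\in I_n}a_k^2/L(k)^2)^{1/2}$. Restricting the integral that defines $\cN(a)$ to the intervals $[8^{n-1},8^n]$ shows that $\sum_n8^{n(p-1)}A_n<\infty$. Choose $\beta_n>0$ with
\begin{equation}\label{eq:beta}
\sum_n\beta_n<\infty,\qquad\frac{\beta_n}{8^{n(p-1)}A_n}\to\infty,\qquad\frac12\leq\frac{\beta_{n+1}}{\beta_n}\leq2 .
\end{equation}
To do so, take any sequence with the first two properties and convolve it with $2^{-|n|}$. Define integers $m_n$ by
\[
4^{-m_n}\leq8^{-np}\beta_n<4^{1-m_n}.
\]
Since $2\cdot8^{-p}<\frac14$, the sequence $m_n$ is strictly increasing. Since $\beta_n\geq c2^{-n}$ for some $c>0$, we have $m_n=O(n)$. Take $\delta,N_0$ from Proposition~\ref{prop:coeff}, and then $m_*$ and $S_m$ from Lemma~\ref{lem:prep}. Fix $n_0$ such that
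\[
m_n>m_*\quad\text{and}\quad m_n+N_0+4\leq k_n/4\qquad\text{for all }n\geq n_0 .
\]

\emph{The vector field.} On $[0,2]$ we use the field of Lemma~\ref{lem:prep}. It is uniformly admissible by \eqref{eq:interp} with $r=1$. For each $n\geq n_0$ we now define a field $b_n$ on $[2,4]$ that vanishes outside $S_{m_n}$. On $[2,3]$ it is the field of Proposition~\ref{prop:coeff}, with $u=\bar\rho_2$, $j_0=\lceil k_n/2\rceil$, $j_1=k_n'$ and
\[
\vartheta^n_j=\frac\delta4\Bigg(2^{-j/2}+\frac1{A_n}\sum_{k\in I_n}2^{-|j-k|}\frac{a_k}{L(k)}\Bigg).
\]
Young's inequality gives $|\vartheta^n|\leq\frac\delta4(1+3)=\delta$, as required. Let $\tilde u_n$ be the resulting state. On $[3,4]$, $b_n$ is the field of Proposition~\ref{prop:test}, with $u=\tilde u_n$, $k_0=k_n$ and $k_1=k_n'$.

We have $G(k_n'+N_0)\lesssim8^n$. Hence \eqref{eq:mixbounds} and \eqref{eq:testbounds} give
\[
\|b_n\|_{L^\infty}\lesssim1,\qquad\|b_n(t)\|^p_{\Mop}\lesssim8^{np}4^{-m_n}\leq\beta_n .
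\]
Set $b=\sum_{n\geq n_0}b_n$ on $[2,4]$. The squares are disjoint, so $b$ is bounded and divergence-free. By \eqref{eq:glue} and \eqref{eq:beta}, it is uniformly admissible.

Let $\rho^n$ be the solution on $[2,4]\times\T^d$ with field $b_n$ and datum $\rho_2$. It equals $\rho_2$ outside $S_{m_n}\times\T^{d-2}$. Thus $\rho=\rho_2+\sum_n(\rho^n-\rho_2)$ is bounded and $b\rho=\sum_nb_n\rho^n$, with both series converging in $L^1$. So $\rho$ continues the solution of \eqref{TE} to $[2,4]$.

\emph{The lower bound.} Fix a mollifier $\varphi$ and put $N=N_{\bar\varphi}$. Let $k\in I_n$ and $2^{-k-1}<\eps\leq2^{-k}$. If $n$ is large, then $k-N\geq\lceil k_n/2\rceil$, and so
\[
\min_{0\leq i\leq N}c_{k-i}(\tilde u_n,S_{m_n})=\min_{0\leq i\leq N}\vartheta_{k-i}^n\geq\frac\delta4\Big(2^{-k/2}+2^{-N}\frac{a_k}{L(k)A_n}\Big).
\]
Moreover, $2^{m_n-k}\leq2^{-3k/4}$ and $\|\tilde u_n\|_{L^\infty}\leq\|\rho_0\|_{L^\infty}$. For large $n$, the term $\frac\delta42^{-k/2}$ therefore absorbs the error in \eqref{eq:test}. On $\frac13S_{m_n}\times\T^{d-2}$, the commutators of $(b,\rho)$ and $(b_n,\rho^n)$ coincide. By \eqref{eq:marginal} and \eqref{eq:test},
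\[
\cR^\varphi(\eps)\gtrsim_\varphi8^n\,4^{-m_n}\frac{a_k}{A_n}\geq\frac14\,\frac{\beta_n}{8^{n(p-1)}A_n}\,a_k .
\]
Every large $k$ belongs to some $I_n$, and the factor in front of $a_k$ tends to infinity by \eqref{eq:beta}.
\end{proof}

\section{Upper bounds and sharpness}\label{sec:upper}

\subsection{A decomposition adapted to the modulus}
Write $\Gamma(s)=\int_s^1d\sigma/\omega(\sigma)$ for $s>0$, so that $\Gamma(2^{-r})=G(r)$. For integers $l\geq0$, define $r_l$ and $\gamma_l$ by
\[
\omega(r_l)=2^{-l}\omega(1),\qquad\gamma_l=1+\Gamma(r_l).
\]
Then $r_0=1$ and $\gamma_l\to\infty$. Concavity gives
\begin{equation}\label{eq:rl}
r_{l+1}\leq\frac{r_l}2,\qquad0\leq\gamma_{l+1}-\gamma_l\leq\frac{2r_l}{\omega(r_l)}\leq\frac2{\omega(1)} .
\end{equation}
Fix a radially nonincreasing $\psi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Let $P_r$ be the Fourier multiplier with symbol $\psi(r\xi)$, and let $\Delta_l=P_{r_{l+1}}-P_{r_l}$. Then $f=\int_{\T^d}f+\sum_{l\geq0}\Delta_lf$ in $L^2$, and
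\begin{equation}\label{eq:supports}
P_{r_{l+1}/2}\Delta_l=\Delta_l,\qquad P_{2s}\Delta_l=0\quad\text{if }s\geq r_l .
\end{equation}
The symbols of $\sum_l\pm\Delta_l$ are bounded by $1$. They satisfy Mikhlin's condition uniformly in the signs, because the derivatives of $\psi(r_l\,\cdot)$ are supported in the non-overlapping annuli $\{1/2\leq r_l|\xi|\leq1\}$. The multiplier theorem, Khintchine's inequality and the Fefferman-Stein inequality (see \cite{Gra14}) therefore give
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_{l\geq0}(M\Delta_lf)^2\Big)^{1/2}\Big\|_{L^q(\T^d)}\lesssim_q\|f\|_{L^q(\T^d)},\qquad1<q<\infty .
\end{equation}

\begin{lem}\label{lem:tri}
Let $b\in L^\infty(\T^d;\R^d)$ be divergence-free with $\omega$-gradient $g\in L^p$, and let $f,v\in L^\infty(\T^d)$. For $l,m\geq0$ and $r_{m+1}<\eps\leq r_m$,
\[
\int_{\T^d}|v|\,|R_\eps^\varphi(b,\Delta_lf)|\lesssim_\varphi2^{-|l-m|}\,\frac{\omega(\eps)}\eps\int_{\T^d}Mg\;Mv\;M\Delta_lf .
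\]
\end{lem}
\begin{proof}
Put $f_l=\Delta_lf$ and $K(x,y)=(b(y)-b(x))\cdot\nabla\varphi_\eps(x-y)$. By periodicity, we may integrate over $(x,y)\in\T^d\times\R^d$ or over $(x,y)\in\R^d\times\T^d$. We have
\[
|K(x,y)|\lesssim_\varphi\frac{\omega(\eps)}\eps\big(g(x)+g(y)\big)\frac{\mathbf 1_{B_\eps}(x-y)}{|B_\eps|}.
\]
If $l=m$, integrate the term with $g(x)$ first in $y$, and the term with $g(y)$ first in $x$. This gives the claim.

Let $l<m$. Since $b$ is divergence-free, $\int K(x,y)\,dy=0$, so we may replace $f_l(y)$ by $f_l(y)-f_l(x)$ in the commutator. The first identity in \eqref{eq:supports} gives $|\nabla f_l(z)|\lesssim r_{l+1}^{-1}Mf_l(x)$ whenever $|z-x|\leq r_{l+1}$. Since $\eps\leq2^{l+1-m}r_{l+1}$, we get
\[
|f_l(y)-f_l(x)|\lesssim2^{l-m}\min\{Mf_l(x),Mf_l(y)\}\qquad\text{for }|x-y|\leq\eps,
\]
and we conclude as before.

Let $l>m$, so that $r:=r_l<\eps$. Let $\Psi$ be the kernel of $P_{2r}$ on $\R^d$. It is even, has unit integral, and satisfies $\Psi*f_l=0$. Hence
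\[
R^\varphi_\eps(b,f_l)(x)=\iint f_l(y)\,\Psi(z)\,\big(K(x,y)-K(x,y-z)\big)\,dz\,dy .
\]
The difference of kernels equals
\[
\big(b(y)-b(y-z)\big)\cdot\nabla\varphi_\eps(x-y+z)+\big(b(y)-b(x)\big)\cdot\big(\nabla\varphi_\eps(x-y)-\nabla\varphi_\eps(x-y+z)\big),
\]
and it vanishes unless $|x-y|\leq\eps+|z|$. By concavity, both $\omega(|z|)$ and $\omega(\eps+|z|)|z|/\eps$ are at most $(1+|z|/r)^2\omega(r)$. So the difference of kernels is bounded by a multiple of
\[
\frac{\omega(r)}\eps\Big(1+\frac{|z|}r\Big)^{d+2}\big(g(x)+g(y)+g(y-z)\big)\frac{\mathbf 1_{B_{\eps+|z|}}(x-y)}{|B_{\eps+|z|}|}.
\]
The function $(1+|z|/r)^{d+2}|\Psi(z)|$ has a radially decreasing majorant whose integral does not depend on $r$. In the term with $g(x)$, integrating in $y$ and then in $z$ gives a multiple of $\int g\,|v|\,Mf_l$. In the other two terms, integrating in $x$ and then in $z$ gives a multiple of $\int Mg\,Mv\,|f_l|$. Finally, $\omega(r)\leq2^{m+1-l}\omega(\eps)$.
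\end{proof}

As a first consequence, \cite[Theorem 1.1]{DPF26} holds without \eqref{eq:ND}.

\begin{prop}\label{prop:unique}
Let $b$ be admissible and $\rho_0\in L^\infty(\T^d)$. Then \eqref{TE} has exactly one bounded solution $\rho$. It is renormalised and belongs to $C([0,T];L^2)$. At every time, it is the $L^2$ limit of the solutions with the same datum and spatially mollified field.
\end{prop}
\begin{proof}
Let $\rho$ be any bounded solution, taken weakly continuous in time. Let $\phi$ be an even mollifier supported in $B_{1/2}$, let $\varphi=\phi*\phi$, and define
\[
\Pi_{m,t}(f,v)=\int_{\T^d}v\,R^\varphi_{r_m}(b_t,f).
\]
Since $\nabla\varphi$ is odd, this form is symmetric. It is bounded on $L^2$ and vanishes if one argument is constant. By \eqref{TE} and symmetrisation,
\[
\frac d{dt}\|\rho_t*\phi_{r_m}\|_{L^2}^2=2\int\rho_t\,b_t\cdot\nabla(\rho_t*\varphi_{r_m})=-\Pi_{m,t}(\rho_t,\rho_t).
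\]
Expand both arguments into blocks. Apply Lemma~\ref{lem:tri} to each pair of blocks in both orders, and take the geometric mean of the two bounds. This gives
\[
\frac{r_m}{\omega(r_m)}|\Pi_{m,t}(\rho_t,\rho_t)|\lesssim\int Mg_t\Big(\sum_l2^{-|l-m|/2}M\Delta_l\rho_t\Big)^2 .
\]
By Young's inequality, H\"older's inequality and \eqref{eq:LP} with $q=2p/(p-1)$,
\[
\sum_m\frac{r_m}{\omega(r_m)}\int_0^T|\Pi_{m,t}(\rho_t,\rho_t)|\,dt\lesssim\|\rho\|_{L^\infty}^2\int_0^T\|g_t\|_{L^p}\,dt<\infty .
\]
By \eqref{eq:rl}, $\sum_mr_m/\omega(r_m)=\infty$. So the time integrals on the left tend to zero along a subsequence, and $\|\rho_t\|_{L^2}=\|\rho_0\|_{L^2}$ for all $t$. This gives strong continuity in time and, by linearity, uniqueness.

The solutions for the mollified fields are uniformly bounded and weakly equicontinuous in time, and their limit points solve \eqref{TE}. Hence a solution $\rho$ exists, and they converge weakly to it at every time. The convergence is strong because the $L^2$ norms agree. The approximations are renormalised, and therefore so is $\rho$.
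\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
For a sequence $y=(y_l)_{l\geq0}$, define the norm
\[
\|y\|_*:=\int_0^\infty\lambda^{p-2}\Big(\sum_{l:\,\gamma_l\geq\lambda}y_l^2\Big)^{1/2}d\lambda .
\]

\begin{prop}\label{prop:square}
Let $b$ be admissible, $\rho_0\in\BV\cap L^\infty(\T^d)$, and let $\varphi$ be a mollifier. Then
\[
x_m:=\sup_{r_{m+1}<\eps\leq r_m}\frac\eps{\omega(\eps)}\,\cR^\varphi(\eps)\qquad\text{satisfies}\qquad\|x\|_*<\infty .
\]
\end{prop}
\begin{proof}
In this proof, constants may depend on $b$, $\rho_0$ and $\varphi$, but not on $t$. Let $y_l(t)=\int Mg_t\,M\Delta_l\rho_t$. Lemma~\ref{lem:tri} with $v=1$ gives
\begin{equation}\label{eq:xy}
x_m\lesssim\sum_l2^{-|l-m|}\int_0^Ty_l(t)\,dt .
\end{equation}
By \eqref{eq:rl}, $\gamma_m\lesssim(1+|l-m|)\gamma_l$. A change of variable in $\lambda$ then shows that a shift by $j$ places has norm $\lesssim(1+|j|)^{p-1}$ with respect to $\|\cdot\|_*$. Hence $\|x\|_*\lesssim\int_0^T\|y(t)\|_*\,dt$, and it suffices to prove that $\|y(t)\|_*\lesssim\|Mg_t\|_{L^p}$.

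Fix $t$ and write $h=Mg_t$. Both sides of the desired inequality are homogeneous in $h$, so we normalise $\|h\|_{L^p}=1$. Minkowski's inequality and \eqref{eq:LP} give $\|y(t)\|_{\ell^2}\lesssim1$, which controls the range $\lambda\leq2$. For $n\geq0$, put $s_n=\Gamma^{-1}(2^n)$ and
\[
F_n=\Big(\sum_{l:\,r_l\leq s_n}(M\Delta_l\rho_t)^2\Big)^{1/2},\qquad\mu_n=\sup_{|z|\leq s_n}\|\rho_t(\cdot+z)-\rho_t\|_{L^1}.
\]
If $\gamma_l\geq2^{n+1}$, then $r_l\leq s_n$. So, again by Minkowski's inequality,
\begin{equation}\label{eq:ystar}
\|y(t)\|_*\lesssim1+\sum_{n\geq0}2^{n(p-1)}\int hF_n .
\end{equation}
By \eqref{eq:supports}, $F_n$ does not change if $\rho_t$ is replaced by $\rho_t-P_{2s_n}\rho_t$. This function is uniformly bounded. Its $L^1$ norm is $\lesssim\mu_n$, because $\|\rho_t(\cdot+z)-\rho_t\|_{L^1}\leq(1+|z|/s_n)\mu_n$ for all $z$. Thus \eqref{eq:LP} gives
\[
\int F_n^q\lesssim_q\mu_n\qquad\text{for every }q\in(1,\infty).
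\]
Fix $1<q_0<p<q_1<\infty$, with conjugate exponents $q_0',q_1'$. Young's inequality gives, pointwise,
\[
2^{n(p-1)}hF_n\leq2^{np}\Big(\min\big\{(2^{-n}h)^{q_0},(2^{-n}h)^{q_1}\big\}+F_n^{q_0'}+F_n^{q_1'}\Big).
\]
Splitting at $2^n=h$, we see that the terms containing the minimum sum to at most a multiple of $h^p$. So the sum in \eqref{eq:ystar} is $\lesssim1+\sum_n2^{np}\mu_n$. By Lemma~\ref{lem:reg}, this is bounded uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The function $\Theta(\lambda)=(\sum_{\gamma_m\geq\lambda}x_m^2)^{1/2}$ is nonincreasing and $\int_0^\infty\lambda^{p-2}\Theta\,d\lambda<\infty$. Hence $\lambda^{p-1}\Theta(\lambda)\to0$ as $\lambda\to\infty$, and in particular $\gamma_m^{p-1}x_m\to0$. For $r_{m+1}<\eps\leq r_m$ we have $\Gamma(\eps)\leq\gamma_{m+1}\lesssim\gamma_m$. This proves \eqref{eq:littleo}.

Let $\mathcal K_m=\{k\in\mathbb N:r_{m+1}<2^{-k}\leq r_m\}$. For $k\in\mathcal K_m$ we have $G(k)\lesssim\gamma_m$ and $(2^{-k-1},2^{-k}]\subset(r_{m+2},r_m]$. If $m$ is large, it follows that $a_k/L(k)\leq2(x_m+x_{m+1})$. We claim that, for large $m$,
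\begin{equation}\label{eq:group}
\sum_{k\in\mathcal K_m}\frac{a_k^2}{L(k)^2}\lesssim x_m^2+x_{m+1}^2 .
\end{equation}
If \eqref{eq:ND} holds, then $\frac12\leq C(r_{m+1}/r_m)^{\beta_0}$. So $\mathcal K_m$ has boundedly many elements, and the claim follows. If instead $a_{k+1}\leq\sqrt2a_k$, let $k_0=\min\mathcal K_m$. On $\mathcal K_m$ we have $L(k)\geq2^{k-k_0-1}L(k_0)$. Hence $a_k/L(k)\leq2^{1-(k-k_0)/2}a_{k_0}/L(k_0)$, and the claim follows again.

By \eqref{eq:group}, the terms with large $k$ contribute at most a multiple of $\|x\|_*$ to $\cN(a)$. The finitely many other terms contribute a finite amount by \eqref{eq:Nl1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
a) Let $\mathbf 1$ denote the constant sequence. We first show that \eqref{eq:full} is equivalent to $\cN(\mathbf 1)<\infty$. The function $\widetilde L=L\circ G^{-1}$ is nondecreasing. The substitution $\lambda=G(r)$ turns \eqref{eq:full} into $\int_{G(1)}^\infty\lambda^{p-3/2}\widetilde L(\lambda)^{-1/2}d\lambda<\infty$, which is equivalent to
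\begin{equation}\label{eq:series}
\sum_{n\geq0}2^{n(p-1/2)}\,\widetilde L(2^n)^{-1/2}<\infty .
\end{equation}
Let $\sigma_n^2$ be the sum of $L(k)^{-2}$ over the integers $k$ with $2^n\leq G(k)<2^{n+1}$. We have
\[
\sigma_n\leq\Big(\sum_{G(k)\geq2^n}L(k)^{-2}\Big)^{1/2}\leq\sum_{i\geq n}\sigma_i .
\]
Since $p>1$, it follows that $\cN(\mathbf 1)<\infty$ if and only if $\sum_n2^{n(p-1)}\sigma_n<\infty$. By \eqref{eq:G}, for large $n$ the sum of $1/L(k)$ over $2^n\leq G(k)<2^{n+1}$ is comparable to $2^n$. Thus
\[
\frac{2^n}{\widetilde L(2^{n+1})}\lesssim\sigma_n^2\lesssim\frac{2^n}{\widetilde L(2^n)},
\]
and $\cN(\mathbf 1)<\infty$ is also equivalent to \eqref{eq:series}.

If \eqref{eq:full} holds, we apply Theorem~\ref{thm:lower} with $a=\mathbf 1$. Conversely, suppose that $\liminf_{\eps\to0}\cR^\varphi(\eps)>c>0$ for some admissible field, some bounded $\BV$ datum and some mollifier. Theorem~\ref{thm:upper} with $a=c\mathbf 1$ gives $\cN(\mathbf 1)<\infty$, so \eqref{eq:full} holds.

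b) If \eqref{eq:sub} holds, it also holds along the integers. So there is an infinite set $\mathcal K\subset\mathbb N$ with $\sum_{k\in\mathcal K}G(k)^{p-1}/L(k)<\infty$. By \eqref{eq:Nl1}, Theorem~\ref{thm:lower} applies to the indicator of $\mathcal K$. If \eqref{eq:sub} fails, then \eqref{eq:littleo} gives $\cR^\varphi(\eps)\to0$.
\end{proof}

\begin{rem}[Rough data]
Inequality \eqref{eq:xy} and the bound on $\|y(t)\|_{\ell^2}$ use no regularity of the datum. So $x\in\ell^2$ for every bounded solution. Applying \eqref{eq:group} to a constant sequence, we find that $\liminf_{\eps\to0}\cR^\varphi(\eps)=0$ for every bounded solution as soon as $\sum_kL(k)^{-2}=\infty$. For $\omega_\alpha$ with $\alpha\leq\frac12$, the DiPerna-Lions scheme along a subsequence thus proves renormalisation on its own, for every $p>1$.
\end{rem}

\appendix
\section{Regularity of the scalar}\label{sec:app}
We derive the bound on translations used in Proposition~\ref{prop:square} from the Lagrangian argument of \cite{CDL08,LL15,FJ26}.

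\begin{lem}\label{lem:reg}
Let $b$ be admissible and $\rho_0\in\BV\cap L^\infty(\T^d)$. With $s_n=\Gamma^{-1}(2^n)$,
\[
\sup_{t\in[0,T]}\ \sum_{n\geq0}2^{np}\sup_{|z|\leq s_n}\|\rho_t(\cdot+z)-\rho_t\|_{L^1}\lesssim_{\rho_0}1+\Big(\int_0^T\|g_\tau\|_{L^p}\,d\tau\Big)^p .
\]
\end{lem}
\begin{proof}
Convolving $b_\tau$ and $g_\tau$ with the same nonnegative mollifier preserves the inequality in Definition~\ref{def:M}. By Proposition~\ref{prop:unique} and Fatou's lemma, we may therefore assume that $b$ is smooth in space.

Fix $t$. Let $Y_\tau(x)\in\R^d$ be the position at time $\tau$ of the trajectory that passes through $x$ at time $t$, so that $\rho_t=\rho_0\circ Y_0$. Put $h(x)=\int_0^tg_\tau(Y_\tau(x))\,d\tau$. The flow preserves measure, so $\|h\|_{L^p}\leq\int_0^T\|g_\tau\|_{L^p}d\tau$. Differentiating $\Gamma(|Y_\tau(x)-Y_\tau(y)|)$ in $\tau$ gives
\[
\Gamma(|Y_0(x)-Y_0(y)|)\geq\Gamma(|x-y|)-h(x)-h(y).
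\]
Let $n\geq1$ and $|z|\leq s_n$. If $h(x)$ and $h(x+z)$ are at most $2^{n-2}$, it follows that $|Y_0(x+z)-Y_0(x)|\leq s_{n-1}$.

Let $\rho_0^\eta$ be a mollification of $\rho_0$ at scale $\eta=\sqrt{s_{n-1}}$. Then $\|\rho_0-\rho_0^\eta\|_{L^1}\lesssim_{\rho_0}\eta$ and $\|\nabla\rho_0^\eta\|_{L^\infty}\lesssim_{\rho_0}1/\eta$. Comparing $\rho_t$ with $\rho_0^\eta\circ Y_0$, we obtain
\[
\|\rho_t(\cdot+z)-\rho_t\|_{L^1}\lesssim_{\rho_0}\sqrt{s_{n-1}}+|\{h>2^{n-2}\}| .
\]
Since $\omega(s)\geq\omega(1)s$ on $[0,1]$, we have $s_n\leq\exp(-\omega(1)2^n)$. Also $\sum_n2^{np}|\{h>2^{n-2}\}|\lesssim\|h\|_{L^p}^p$. Summing over $n\geq1$, and bounding the term $n=0$ by $2\|\rho_0\|_{L^\infty}$, completes the proof.
\end{proof}

\end{document}
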